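\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsfonts,amsthm,times}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\Cl}{\mathrm{Cl}}

\title{On Krull-Schmidt decompositions of unit groups and Hilbert's Theorem 90}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kumon and Lim that bounds the non-projective part of the $p$-adic unit lattice of a Galois extension in terms of ramified primes and an $S$-ideal class group. Hilbert's Theorem 90 takes the place of \'etale cohomology and arithmetic duality, and the resulting bound is smaller. The same method recovers their estimates for the number of Galois structures of units in cyclic extensions of degree $p^2$ and $p^3$, and extends them to degree $p^n$.
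\end{abstract}

\maketitle

\section{Introduction}

Fix an odd prime $p$ and a Galois extension $F/K$ of number fields, with group $G_{F/K}$. Let $\mu_F$ be the group of roots of unity of $F$, and put $E_F:=\OO_F^\times/\mu_F$ and $\E_F:=\Zp\otimes_{\mathbb Z}E_F$. The sets of $p$-adic places of $K$, of infinite places of $K$, and of finite primes of $K$ ramifying in $F$ are denoted by $\Sigma_{K,p}$, $\Sigma_{K,\infty}$ and $R_{F/K}$. If $S$ is a finite set of places of $K$ and $L/K$ is a finite extension, then $S_{L,f}$ is the set of finite primes of $L$ above $S$, and $\Cl_S(L)$ is the class group $\Cl(L)$ modulo the classes of these primes.

Every lattice $M$ over the group ring $\Zp[G]$ of a finite group is the direct sum of a projective lattice and a lattice $M'$ with no non-zero projective summand. The Krull-Schmidt theorem determines $M'$ up to isomorphism, and we denote its $\Zp$-rank by $c(G,M)$. For most $G$ there are infinitely many indecomposable lattices \cite{HR}, but by the Jordan-Zassenhaus theorem a bound on $c(G,M)$ leaves only finitely many possibilities for $M'$.

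Burns \cite[Thm. 1.1]{Burns} obtained such a bound for $S$-units, with $S$ containing the $p$-adic, infinite and ramified places. Kumon and Lim \cite{KL} then treated the ordinary units. In the notation below, their main theorem is the inequality $c(G_{F/K},\E_F)\le 3\cdot|G_{F/K}|\cdot|P|^2\cdot\Psi$. In Section \ref{sec:general} we prove it in the following sharper form.

\begin{thmx}\label{thmA}
Let $p$ be an odd prime and $F/K$ a Galois extension of number fields of degree divisible by $p$. Let $P$ be a Sylow $p$-subgroup of $G_{F/K}$, of order $p^m$. Put $S=R_{F/K}\cup\Sigma_{K,p}\cup\Sigma_{K,\infty}$ and
\[
\Psi=\rk_p(\Cl_S(F(\zeta_p)))+|S_{F(\zeta_p),f}|.
\]
Then
\[
c(G_{F/K},\E_F)\;\le\;|G_{F/K}|\cdot|P|\cdot\Big(\Psi+\frac{m(m+3)}{2}\Big)\;\le\;|G_{F/K}|\cdot|P|^2\cdot\Psi .
\]
\end{thmx}

The proof in \cite{KL} expresses $c(P,\E_F)$ through the Tate cohomology group $\hat H^0(P,\E_F)$. To estimate this group it passes to $S$-units, and from there to compactly supported \'etale cohomology. It then uses duality, descent and the Euler characteristic for the resulting perfect complexes, the estimate \cite[Lem. 2.7]{Burns}, and the Poitou-Tate theorem. We work with $H^1(P,\E_F)$ instead. Linear algebra shows that this group also controls $c(P,\E_F)$, and Hilbert's Theorem 90 bounds it directly. The only other arithmetic inputs are Dirichlet's unit theorem and the classical norm index inequality. The latter serves only to rewrite a bound involving the class group of $F^P$, namely \eqref{eq:base} below, in terms of $F(\zeta_p)$.

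The closest precedent for our method is Ozaki's lower bound for the free rank of $\OO_F^\times/p$ in unramified $p$-extensions \cite[Lem. 2]{Ozaki}, extended by Hajir and Maire \cite[\S 6]{HM}. The principle that a module which differs little from a free module must have a large free summand comes from that work, where it is applied to quotients of free $\mathbb F_p[P]$-modules. Proposition \ref{prop:alg} is a dual and integral version of it, and the advantage of dualizing is that the cohomology group which appears is $H^1$. The relation between the cohomology of a lattice $M$ and the integer $|P|\cdot\rk(M^P)-\rk(M)$ was studied by Adem \cite{Adem}. The description of $H^1(P,\OO_F^\times)$ by ambiguous principal ideals is classical \cite{Iwasawa}, and it is used for cyclic extensions in \cite{BLM} and \cite[\S\S 3--4]{KL}.

Kumon and Lim also count the possible structures of $\E_F$ in cyclic extensions of degree $p^2$ and $p^3$, using Yakovlev's theory \cite{Yakovlev}. In Section \ref{sec:cyclic}, which is not needed for Theorem \ref{thmA}, we show that the exact sequence behind our proof gives such a count in every degree $p^n$ without that theory.

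\begin{thmx}\label{thmB}
Let $\Gamma$ be a cyclic group of order $p^n$ with $n\ge2$, and let $h$ be an integer. Let $L_n/L$ range over the $\Gamma$-extensions of number fields such that $N_{L_n/L}\mu_{L_n}=\mu_L$ and $|R_{L_n/L}|+\rk_p(\Cl(L))\le h$. Then the $\Zp[\Gamma]$-lattices $\E'_{L_n}$ fall into at most
\[
p^{\,5\cdot p^{n-2}\cdot h^2}
\]
isomorphism classes. The same therefore holds for the lattices $\E_{L_n}$ of any given rank.
\end{thmx}

To compare this with \cite{KL}, take $h=r+\delta$, where $r=|R_{L_n/L}|$ and $\delta=\rk_p(\Cl(L))$. For $n=2$ our exponent is $5r^2+10r\delta+5\delta^2$, and theirs is $16r^2+22r\delta+9\delta^2$. For $n=3$ their exponent is $p(Ar^2+Br\delta+C\delta^2)$ with unspecified constants, and we obtain it with $(A,B,C)=(5,10,5)$.

\vskip 15pt
\noindent\textbf{Notation}
\vskip 5pt

A lattice is a module that is free of finite rank over $\Zp$, and $\rk$ denotes this rank. For an abelian group $A$ we put $A/p=A/pA$ and $\rk_p(A)=\dim_{\mathbb F_p}(A/p)$, and $A[x]$ is the kernel of an operator $x$ on $A$. We often use that $\rk_p(B)\le\rk_p(A)+\rk_p(C)$ for an exact sequence $A\to B\to C$ of finite abelian groups. The group of fractional ideals of a number field $L$ is $I_L$, and its subgroup of principal ideals is $\mathrm{Pr}_L$.

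\section{The non-projective part of unit groups in general Galois extensions}\label{sec:general}

The proof of Theorem \ref{thmA} rests on two propositions, one algebraic and one arithmetic. Throughout this section $P$ is a group of order $q=p^m$.

\begin{proposition}\label{prop:alg}
Let $M$ be a $\Zp[P]$-lattice, let $h\ge\rk_p(H^1(P,M))$ be an integer, and put $a=\rk(M^P)+h$. Then there is an exact sequence of $\Zp[P]$-lattices
\begin{equation}\label{eq:seq}
0\longrightarrow M\longrightarrow\Zp[P]^a\longrightarrow Q\longrightarrow0,
\end{equation}
and $c(P,M)\le(q-1)\cdot\rk(Q)$.
\end{proposition}

\begin{proof}
Multiplication by $p$ on $M$ gives an exact sequence $0\to M^P/p\to(M/p)^P\to H^1(P,M)$, so $(M/p)^P$ has dimension at most $a$. Choose a $\Zp$-linear map $\lambda:M\to\Zp^a$ whose reduction modulo $p$ is injective on $(M/p)^P$, and consider the $P$-equivariant map
\[
\iota:M\longrightarrow\Zp[P]^a,\qquad x\longmapsto\sum_{g\in P}\lambda(g^{-1}x)\,g .
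\]
The coefficient of $g=1$ shows that the kernel of $\iota$ modulo $p$ has no non-zero $P$-fixed vector. As $P$ is a $p$-group, this kernel is zero. Hence $\iota$ is injective and its cokernel $Q$ is a lattice.

Put $t=\rk(Q)=qa-\rk(M)$, and let $e_1,\dots,e_a$ be the standard basis of $\Zp[P]^a$. The images of the elements $ge_i$ generate $Q$ over $\Zp$, and by Nakayama's lemma $t$ of them suffice. These $t$ elements lie in a sum $W$ of at most $t$ of the summands $\Zp[P]e_i$. Thus $\iota(M)+W=\Zp[P]^a$, and $M$ surjects onto $\Zp[P]^a/W$, which is free of rank at least $a-t$ over $\Zp[P]$. The surjection splits, so
\[
c(P,M)\le\rk(M)-q(a-t)=(q-1)t. \qedhere
\]
\end{proof}

\begin{proposition}\label{prop:arith}
Let $F/k$ be a Galois extension of number fields with group $P$, and let $T\supseteq R_{F/k}$ be a finite set of finite primes of $k$. Then
\begin{itemize}
\item[(i)] $\rk_p(H^1(P,\E_F))\le\rk_p(\Cl_T(k))+|T|+\rk_p(H^2(P,\mu_F))$;
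\item[(ii)] $\rk_p(H^2(P,\mu_F))\le m(m+1)/2$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) By Hilbert's Theorem 90, the sequence $1\to\OO_F^\times\to F^\times\to\mathrm{Pr}_F\to1$ gives
\[
H^1(P,\OO_F^\times)\cong\mathrm{Pr}_F^P/\mathrm{Pr}_k\subseteq I_F^P/\mathrm{Pr}_k .
\]
The group $I_F^P$ is free on the ideals $\mathfrak a_{\mathfrak p}=\prod_{\mathfrak P\mid\mathfrak p}\mathfrak P$, where $\mathfrak p$ runs over the finite primes of $k$, and $\mathfrak a_{\mathfrak p}=\mathfrak p\OO_F$ for $\mathfrak p\notin T$. So the quotient of the finite group $I_F^P/\mathrm{Pr}_k$ by the classes of the $\mathfrak a_{\mathfrak p}$ with $\mathfrak p\in T$ is $\Cl_T(k)$. It follows that $\rk_p(H^1(P,\OO_F^\times))\le\rk_p(\Cl_T(k))+|T|$. Now use the exact sequence
\[
H^1(P,\OO_F^\times)\longrightarrow H^1(P,E_F)\longrightarrow H^2(P,\mu_F)
\]
and the isomorphism $H^1(P,\E_F)\cong\Zp\otimes_{\mathbb Z}H^1(P,E_F)$.

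(ii) A central series of $P$ with factors of order $p$ gives the usual power-commutator presentation $P=\mathcal F/\mathcal R$. Here $\mathcal F$ is free on $g_1,\dots,g_m$, and there is one relator for each power $g_i^p$ and one for each commutator $[g_i,g_j]$ with $i<j$, making $m(m+1)/2$ in all. Since $H^2(\mathcal F,\mu_F)=0$, the inflation-restriction sequence shows that $H^2(P,\mu_F)$ is a quotient of $\mathrm{Hom}(\mathcal R,\mu_F)^P$. Evaluation at the relators embeds the latter group in a product of $m(m+1)/2$ copies of the cyclic group $\mu_F$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thmA}}]
Put $G=G_{F/K}$, $k=F^P$ and $\rho=|\Sigma_{k,\infty}|$. Since $q$ is odd, the infinite places of $k$ split completely in $F$. Dirichlet's unit theorem therefore gives $\rk(\E_F)=q\rho-1$ and $\rk(\E_F^P)=\rho-1$. Apply Proposition \ref{prop:alg} to $\E_F$ with $h=\rk_p(H^1(P,\E_F))$. We find
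\begin{equation}\label{eq:rankQ}
\rk(Q)=q(\rho-1+h)-(q\rho-1)=q(h-1)+1,
\end{equation}
and so $c(P,\E_F)\le q^2h$.

The map $x\mapsto[G:P]^{-1}\sum_{g\in G/P}g\otimes g^{-1}x$ makes $\E_F$ a direct summand of $\Zp[G]\otimes_{\Zp[P]}\E_F$. Induction preserves projectivity, so the Krull-Schmidt theorem gives $c(G,\E_F)\le[G:P]\cdot c(P,\E_F)\le|G|\cdot qh$. By Proposition \ref{prop:arith}, for every finite set $T\supseteq R_{F/k}$ of finite primes of $k$ we obtain
\begin{equation}\label{eq:base}
c(G,\E_F)\le|G|\cdot|P|\cdot\Big(\rk_p(\Cl_T(k))+|T|+\frac{m(m+1)}2\Big).
\end{equation}

It remains to pass from $k$ to $F(\zeta_p)$. Take $T=S_{k,f}$, so that $|T|\le|S_{F(\zeta_p),f}|$. By the norm index inequality \cite[Ch. VIII, \S3]{Lang}, for any finite Galois extension $L/k$ the cokernel of the norm $\Cl(L)\to\Cl(k)$ has order at most $[L:k]$. Hence the cokernel of the induced map $\Cl_S(F(\zeta_p))\to\Cl_T(k)$ has order at most $[F(\zeta_p):k]<p^{m+1}$, and
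\[
\rk_p(\Cl_T(k))\le\rk_p(\Cl_S(F(\zeta_p)))+m .
\]
Substituting this in \eqref{eq:base} proves the first inequality of the theorem. The second holds because $\Psi\ge1$ and $m(m+3)/2\le3^m-1\le|P|-1$.
\end{proof}

\begin{remark}
In \eqref{eq:base} one may take $T=R_{F/k}$, so unramified $p$-adic places need not be counted. If $F/K$ is a $p$-extension, the resulting bound depends only on the degree, the number of ramified primes of $K$, and the class group of $K$. Some class group term is necessary. Indeed, Kataoka and Ozaki \cite[Thm. 1.1]{KO} show that every $\Zp[P]$-lattice $M$ for which $(\Qp\otimes M)\oplus\Qp$ is free over $\Qp[P]$ occurs, up to free summands, as the unit lattice of an unramified $P$-extension.
\end{remark}

\begin{remark}
Let $V$ be any finite set of finite primes of $K$, and put $v=|V_{k,f}|$. If $T$ also contains $V_{k,f}$, then \eqref{eq:base} holds unchanged for the lattice $M=\Zp\otimes(\OO_{F,V}^\times/\mu_F)$ of $V$-units. To see this, run the proof of Proposition \ref{prop:arith}(i) with the ideals of $\OO_{F,V}$, which replaces $|T|$ by $|T|-v$. On the other hand $\rk(M^P)=\rho+v-1$ and $\rk(M)\ge q\rho-1$, so $\rk(Q)\le q(h+v)$, and the two changes cancel. In particular the bound of Theorem \ref{thmA} also holds for the $S$-units considered by Burns.
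\end{remark}

\section{Counting Galois structures of unit groups in cyclic $p$-extensions}\label{sec:cyclic}

Let $\Gamma=\langle\sigma\rangle$ be cyclic of order $p^n$ and put $\Lambda=\Zp[\Gamma]$. For $j\le n$, let $\Gamma_j$ be the subgroup of order $p^j$ and $N_j\in\Lambda$ the sum of its elements. In \eqref{eq:seq} the lattice $Q$ determines $M$ up to free summands, so it is enough to count the possible $Q$. We do so by building $Q$ from extensions. This technique, including the diagonalization in Lemma \ref{lem:two}, is the classical one of Heller and Reiner \cite{HR}.

\subsection{Two lemmas on lattices}

\begin{lemma}\label{lem:ext}
Let $X$ and $Y$ be $\Lambda$-lattices such that $\Gamma_j$ acts trivially on $X$ and $N_jY=0$. If $Y$ has a presentation over $\Lambda$ with $b$ relations, then $|\mathrm{Ext}^1_\Lambda(Y,X)|\le p^{\,j\cdot b\cdot\rk(X)}$.
\end{lemma}

\begin{proof}
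If $Z$ is the module of relations, then $\mathrm{Ext}^1_\Lambda(Y,X)$ is a quotient of $\mathrm{Hom}_\Lambda(Z,X)\subseteq X^b$. It is therefore generated over $\Zp$ by $b\cdot\rk(X)$ elements. The central element $N_j$ acts on it as $0$ through $Y$ and as $p^j$ through $X$, so it is killed by $p^j$.
\end{proof}

For $n\ge2$ put $\alpha=\Phi_{p^{n-1}}(\sigma)$ and $\beta=\Phi_{p^n}(\sigma)$, where $\Phi_d$ is the $d$-th cyclotomic polynomial. Then $\alpha\beta=N_2$, and $\Lambda/\alpha$ and $\Lambda/\beta$ are discrete valuation rings with uniformizer $\sigma-1$.

\begin{lemma}\label{lem:two}
Let $n\ge2$ and $s\ge0$. Up to isomorphism there are at most $p^{(n-1)s}$ lattices $Y$ over $\Lambda$ with $\Qp\otimes Y\cong(\Qp[\Gamma]/N_2)^s$, and each has a presentation with $2s$ relations.
\end{lemma}

\begin{proof}
The lattices $Y[\alpha]$ and $Y/Y[\alpha]$ are free of rank $s$ over $\Lambda/\alpha$ and $\Lambda/\beta$ respectively. Choose a basis $x_1,\dots,x_s$ of the first, and lift a basis of the second to $y_1,\dots,y_s\in Y$. These elements generate $Y$, with defining relations
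\[
\alpha x_i=0,\qquad\beta y_i=\sum_{l=1}^sb_{il}x_l\qquad(1\le i\le s)
\]
for some matrix $(b_{il})$ over $\Lambda/\alpha$. Invertible matrices over $\Lambda/\alpha$ lift to invertible matrices over the local ring $\Lambda$. By changing both bases we may thus bring $(b_{il})$ to Smith normal form, with each diagonal entry equal to $0$ or to a power of $\sigma-1$.

In $\Lambda/\alpha$ we have $\beta=p$, which has valuation $e=p^{n-2}(p-1)$. By adding a multiple of $x_i$ to $y_i$ we can alter $b_{ii}$ by any multiple of $p$. So we may assume that $b_{ii}=(\sigma-1)^{d_i}$ with $0\le d_i\le e$. This leaves $(e+1)^s\le p^{(n-1)s}$ presentations.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}

Let $L_n/L$ be as in the theorem and put $\rho=|\Sigma_{L,\infty}|$. We have $H^2(\Gamma,\mu_{L_n})\cong\mu_L/N_{L_n/L}\mu_{L_n}=0$, so Proposition \ref{prop:arith}(i) with $T=R_{L_n/L}$ gives $\rk_p(H^1(\Gamma,\E_{L_n}))\le h$. Proposition \ref{prop:alg} then provides an exact sequence of lattices
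\[
0\longrightarrow\E_{L_n}\longrightarrow\Lambda^{\rho+s}\longrightarrow Q\longrightarrow0,\qquad s:=h-1,
\]
and the computation \eqref{eq:rankQ} shows that $s\ge0$. By the Dirichlet-Herbrand theorem, $(\Qp\otimes\E_{L_n})\oplus\Qp\cong\Qp[\Gamma]^\rho$. Hence
\begin{equation}\label{eq:ratQ}
\Qp\otimes Q\cong\Qp[\Gamma]^s\oplus\Qp .
\end{equation}
By Schanuel's lemma and the Krull-Schmidt theorem, $Q$ determines $\E'_{L_n}$. With $s$ fixed, write $p^{\ell_n}$ for the number of isomorphism classes of $\Lambda$-lattices $Q$ satisfying \eqref{eq:ratQ}. This defines a real number $\ell_n$ for every $n\ge0$, and we must show that $\ell_n\le5p^{n-2}h^2$ for $n\ge2$.

Clearly $\ell_0=0$. If $n=1$, then $Q$ is an extension of $Q/Q^\Gamma\cong(\Lambda/N_1)^s$ by $Q^\Gamma\cong\Zp^{s+1}$, so $\ell_1\le s(s+1)\le h^2$ by Lemma \ref{lem:ext}.

Let $n\ge2$. The lattice $X=Q^{\Gamma_2}$ satisfies \eqref{eq:ratQ} for the group $\Gamma/\Gamma_2$ and has rank $p^{n-2}s+1$. The quotient $Y=Q/X$ is a lattice as in Lemma \ref{lem:two}. Counting the choices of $X$, of $Y$, and of the extension class (by Lemma \ref{lem:ext} with $j=2$ and $b=2s$), we get
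\[
\ell_n\le\ell_{n-2}+(n-1)s+4s(p^{n-2}s+1)\le\ell_{n-2}+4p^{n-2}h^2,
\]
where the last step uses $n+3\le8p^{n-2}$. Finally, $\ell_{n-2}\le p^{n-2}h^2$. This was shown above for $n=2,3$, and for $n\ge4$ it follows by induction since $5\le p^2$. Hence $\ell_n\le5p^{n-2}h^2$. The last assertion of the theorem holds because projective $\Lambda$-lattices are free. \qed

\begin{remark}
The group $H^2(\Gamma,\mu_{L_n})$ is always cyclic. So Theorem \ref{thmB} remains true without the hypothesis $N_{L_n/L}\mu_{L_n}=\mu_L$ if $h$ is replaced by $h+1$ in the exponent.
\end{remark}

\end{document}
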